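\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{de}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{quest}[theo]{Question}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\apl}{A_{PL}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}

\title[Configuration spaces of manifolds with boundary]{Rational models for configuration spaces of manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $W$ be a compact oriented smooth manifold of dimension at least $3$ whose first rational cohomology injects into that of a boundary component. We construct rational models of all the configuration spaces of $W$ out of any CDGA model of the pair $(W,\partial W)$. This covers simply-connected manifolds with arbitrary boundary, and manifolds with a spine of codimension two and arbitrary fundamental group. For a surjective pretty model, we prove that the finite algebra proposed by Cordova Bulens, Lambrechts and Stanley is a rational CDGA model.
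\end{abstract}
\maketitle

\section{Introduction}

Write $\Conf_k(W)$ for the space of $k$-tuples of distinct points in a manifold $W$. A basic problem in rational homotopy theory is to build a commutative differential graded algebra (CDGA) modelling this space from a model of the manifold. Kriz \cite{Kr} did so for smooth projective varieties, and Lambrechts and Stanley \cite{LS} proposed an answer for simply-connected closed manifolds. When there is a boundary, the natural input is a model of the inclusion $\partial W\hookrightarrow W$. Cordova Bulens, Lambrechts and Stanley introduced their \emph{pretty models} \cite{CLS1} for this purpose. They solved the problem for $k=2$ when $W$ and $\partial W$ are $2$-connected \cite{CLS2}.

In this paper we solve it for every $k$, from any model of the pair, and without assuming simple connectivity. Throughout, $W$ is a compact connected oriented smooth manifold of dimension $n\geq3$ with non-empty boundary. Our hypothesis is the following.
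\begin{equation}\tag{$*$}
\begin{gathered}
\text{For some component $\partial_0W$ of $\partial W$, the map}\\
\Ho^1(W;\BQ)\to\Ho^1(\partial_0W;\BQ)\text{ is injective.}
\end{gathered}
\end{equation}

\begin{theo}[Theorem \ref{T:main}]\label{T:A}
Assume $(*)$. Out of any CDGA model over $\BQ$ of $\partial W\hookrightarrow W$ one can construct, for every $k$, a $\Sigma_k$-equivariant CDGA model over $\BQ$ of $\Conf_k(W)$. In particular the weak equivalence class of $\apl(W)\to\apl(\partial W)$ determines that of $\apl(\Conf_k(W))$.
\end{theo}

Condition $(*)$ holds in each of the following cases:
\begin{itemize}
\item $W$ is simply-connected, and $\partial W$ is arbitrary;
\item $W$ has the homotopy type of a complex of dimension $\leq n-2$, since then $\Ho^1(W,\partial W)\cong\Ho_{n-1}(W)=0$. Here $\pi_1(W)$ is arbitrary. Examples are Stein domains of complex dimension $\geq2$, disk bundles of rank $\geq2$, and $4$-dimensional $2$-handlebodies;
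\item $W=N\times[0,1]$ for a closed manifold $N$.
\end{itemize}
In the first case $\Conf_k(W)$ is simply-connected, and we obtain:

\begin{cor}
If $W$ is simply-connected, then the rational homotopy type of $\Conf_k(W)$ depends only on a rational model of the pair $(W,\partial W)$.
\end{cor}

The model of Theorem \ref{T:A} is an algebra of graphs. It often reduces to a finite algebra. Let $A$ be a CDGA and let $\Delta\in(A\otimes A)^n$ be a $(-1)^n$-symmetric cocycle with $(a\otimes1)\Delta=(1\otimes a)\Delta$ for all $a$. Let $G_A(k)$ be generated over $A^{\otimes k}$ by elements $g_{ij}$ of degree $n-1$, for $i\neq j$, with relations
\begin{gather*}
g_{ji}=(-1)^ng_{ij},\qquad g_{ij}^2=0,\qquad (a_i-a_j)g_{ij}=0,\\
g_{ij}g_{jl}+g_{jl}g_{li}+g_{li}g_{ij}=0,
\end{gather*}
and with differential $dg_{ij}=\Delta_{ij}$. A surjective pretty model provides such a pair: $A=P/I_\varphi$ is a quotient of a Poincar\'e duality CDGA, and $\Delta$ is the image of the diagonal class of $P$. The resulting $G_A(k)$ was announced in \cite{CLS2} as a dgmodule model.

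\begin{theo}[Corollary \ref{C:pretty}]\label{T:B}
If $W$ satisfies $(*)$ and $(W,\partial W)$ has a surjective pretty model, then $G_{P/I_\varphi}(k)$ is a $\Sigma_k$-equivariant CDGA model over $\BQ$ of $\Conf_k(W)$ for every $k$.
\end{theo}

The closest earlier work is that of Campos, Idrissi, Lambrechts and Willwacher \cite{CILW}, which extends the real models of \cite{CW,Id1} to manifolds with boundary. They construct graph models over $\BR$ whose differentials involve integrals over $W$. They prove invariance of the \emph{real} homotopy type when $W$ is simply-connected and $n\geq4$. When $\partial W$ is also simply-connected, they obtain a \emph{perturbation} of $G_A(k)$ as a real model. Over $\BQ$, Willwacher \cite{Wi2} shows that the configuration spaces of a parallelized manifold have a graph model twisted by some Maurer--Cartan element, which must then be identified. Idrissi \cite{Id2} proves integral invariance for at most $c$ points in a $c$-connected closed manifold. What is new here is that the models are rational, are computed from the pair alone, and allow infinite fundamental groups, and that no perturbation is needed in Theorem \ref{T:B}.

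We use Kontsevich's graphs and integrals \cite{Ko,LV}, with labelled vertices and a partition function as in \cite{CW,Id1}, and with directed edges as in \cite{CILW}. Our main device is to keep only \emph{grounded} graphs, in which every internal vertex is led by arrows to an external vertex or to a compactly supported label. Their integrands have compact support in the interior of $W$, so no configuration ever reaches the boundary. This makes it possible to compare any partition function with the geometric one by an obstruction theory relative to $\partial W$, and $(*)$ makes the obstructions vanish.

The paper is organized as follows. Section \ref{S:systems} gives a criterion for comparing models and a way to descend from $\BR$ to $\BQ$. Section \ref{S:graphs} defines the models, and Section \ref{S:cohomology} computes with them. In Section \ref{S:partition} we construct and classify partition functions. Theorem \ref{T:A} is proved in Section \ref{S:integrals} and Theorem \ref{T:B} in Section \ref{S:pretty}. We end with a question.

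\section{CDGA's, configuration systems, and descent}\label{S:systems}

\subsection{Conventions}
We follow \cite{FHT} for rational homotopy theory. The ground field $\kk$ is $\BQ$ or $\BR$, and $\#$ denotes the linear dual. Our CDGAs are unital and $\mathbb Z$-graded. Allowing negative degrees does not change the minimal model of a connected space, because Sullivan algebras lift up to homotopy along all quasi-isomorphisms. An \emph{equivariant model} is one linked to $\apl$ by a zigzag of equivariant quasi-isomorphisms.

Let $X$ be the interior of $W$. For a finite set $I$, let $\Conf_I(X)$ be the space of injections $I\to X$. Its inclusion in $\Conf_I(W)$ is an equivariant homotopy equivalence.

For $a\in R$ and $t\in R\otimes R$, we write $a_u$ and $t_{uv}$ for the corresponding elements of $R^{\otimes V}$, where $u,v\in V$. For any symbol with two indices we set
\[t^*_{uv}=(-1)^nt_{vu}.\]

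\subsection{Configuration systems}
Fix a CDGA $R$ and a cocycle $\Delta\in(R\otimes R)^n$.

\begin{de}\label{D:system}
A \emph{configuration system} is a functor $C$ from finite sets and injections to CDGAs, with natural morphisms $R^{\otimes I}\to C(I)$ and natural elements $\omega_{ij}\in C(I)$ satisfying $d\omega_{ij}=\Delta_{ij}$, such that:
\begin{itemize}
\item[(i)] $\Ho(C(\emptyset))=\kk$;
\item[(ii)] for $I=I'\sqcup\{i\}$, the cohomology of the mapping cone of $R\otimes C(I')\to C(I)$ is a free $\Ho(C(I'))$-module on the classes defined by the pairs $(\omega_{ij},\Delta_{ij})$, for $j\in I'$.
\end{itemize}
Morphisms preserve all this structure.
\end{de}

A system has long exact sequences
\begin{equation}\label{E:gysin}
\to\Ho(R)\otimes\Ho(C(I'))\to\Ho(C(I))\to\bigoplus_{j\in I'}\omega_{ij}\Ho(C(I'))\to
\end{equation}
By induction on $|I|$ and the five lemma, \emph{every morphism of configuration systems is a quasi-isomorphism}.

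\subsection{Descent from $\BR$ to $\BQ$}
A real equivalence between rational CDGAs need not give a rational one. It does so if its effect on cohomology is controlled.

Let $V,V'$ be finite-dimensional graded $\BQ$-vector spaces. Call an isomorphism $h\colon V\otimes\BR\to V'\otimes\BR$ \emph{triangular} if it matches finite filtrations of $V$ and $V'$ by graded rational subspaces, in such a way that $\operatorname{gr}h$ is defined over $\BQ$. Sums and tensor products of triangular maps are triangular. If $h$ matches two rational subspaces, then $h$ is triangular exactly when the induced maps on the subspaces and on the quotients are.

The following is a variant of the argument by which formality descends \cite{Su,GNPR}.

\begin{prop}\label{P:descent}
Let $A,B$ be CDGAs over $\BQ$ with finite-dimensional cohomology and an action of a finite group. Suppose that a zigzag of equivariant quasi-isomorphisms between $A\otimes\BR$ and $B\otimes\BR$ induces a triangular map $h$ in cohomology. Then $A$ and $B$ are equivariantly weakly equivalent over $\BQ$.
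\end{prop}

\begin{proof}
Homotopy transfer along equivariant contractions gives minimal $C_\infty$-structures on $\Ho(A)$ and $\Ho(B)$. The zigzag gives an equivariant $C_\infty$-isomorphism between them over $\BR$, with linear part $h$ \cite[\S\S10.3--10.4]{LoV}.

Consider the equivariant $C_\infty$-isomorphisms whose linear part respects the filtrations and induces $\operatorname{gr}h$. They form an affine $\BQ$-scheme $Y$, with finitely many coordinates in each arity. It is non-empty. Hence it is a torsor under the group $U$ of equivariant $C_\infty$-automorphisms of $\Ho(A)$ whose linear part respects the filtration and induces the identity on $\operatorname{gr}$.

Truncation to arities $\leq m$ presents $U$ as the limit of a tower of surjections between unipotent algebraic groups $U_m$. Then $Y$ is the limit of the induced $U_m$-torsors $Y_m$. A torsor under a unipotent group over $\BQ$ has a rational point. Applying this to $Y_1$ and to the successive fibres of $Y_{m+1}\to Y_m$, we get a rational point of $Y$.

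The bar--cobar construction \cite[\S11.4]{LoV} turns this point into equivariant quasi-isomorphisms $A\leftarrow C\to B$ of non-unital algebras. Choose an invariant cocycle $e\in C^0$ representing the unit. Inverting $e$ commutes with cohomology, so
\[A\to A[e^{-1}]\leftarrow(\BQ\oplus C)[e^{-1}]\to B[e^{-1}]\leftarrow B\]
is a zigzag of unital equivariant quasi-isomorphisms.
\end{proof}

\section{Grounded graphs}\label{S:graphs}

In this section we construct the models and state the main theorem precisely.

\begin{de}
A \emph{Lefschetz model} of $W$ is a triple $(R,K,\epsilon)$, where
\begin{itemize}
\item[(i)] $R$ is a non-negatively graded CDGA and $K$ is a differential ideal;
\item[(ii)] $R\to S:=R/K$ is a CDGA model of $\partial W\hookrightarrow W$;
\item[(iii)] $\epsilon\colon K\to\kk$ is a chain map of degree $-n$, non-zero in cohomology.
\end{itemize}
\end{de}

Any model of the inclusion can be made surjective, and so yields a Lefschetz model. By Lefschetz duality, $(a,x)\mapsto\epsilon(ax)$ induces a perfect pairing between $\Ho(R)$ and $\Ho(K)$.

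Define a complex $\Theta$ by
\begin{gather*}
\Theta^p=\{(c,\kappa)\in(K\otimes R)^p\oplus(R\otimes R)^{p-1}:\kappa^*=-\kappa\},\\
d(c,\kappa)=\bigl(dc,\ \tfrac12(c-c^*)-d\kappa\bigr).
\end{gather*}
Fix a cocycle $(c,\kappa)\in\Theta^n$ and set $\Delta=\frac12(c+c^*)$. Thus $c=\Delta+d\kappa$.

\subsection{Formal integrals}
For a finite set $V$, let $E(V)$ be obtained from $R^{\otimes V}$ by freely adjoining, for $u\neq v$, generators $\omega_{uv}$, $\zeta_{uv}$ and $d\zeta_{uv}$ of degrees $n-1$, $n-2$ and $n-1$, subject to
\[\omega^*=\omega,\qquad\zeta^*=-\zeta,\qquad d\omega_{uv}=\Delta_{uv}.\]
Let $m_{uv}\colon E(V)\to E(V\setminus v)$ be the algebra map that kills these three generators for the pair $\{u,v\}$ and otherwise identifies $v$ with $u$.

Let $\mathcal F(I)$ be spanned by the expressions
\[\textstyle\int_{v_1}\cdots\int_{v_j}y,\qquad y\in E(I\sqcup\{v_1,\dots,v_j\}).\]
They are linear in $y$ and are taken up to renaming the $v_l$. The symbols $\int_v$ have degree $-n$ and obey the Koszul sign rule. We call the elements of $I$ \emph{external} vertices and the $v_l$ \emph{internal} vertices. Two expressions are multiplied by making their internal vertices disjoint.

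For $v$ internal and $u\neq v$, define a \emph{contraction} of degree $1$ by
\[\textstyle\delta_{uv}\bigl(\int_vy\bigr)=m_{uv}(\partial y/\partial\omega_{uv}).\]
If $u$ is also internal, then $\delta_{uv}=\delta_{vu}$. Let $\delta$ be the sum of the contractions over all unordered pairs containing an internal vertex.

Then $D=d-\delta$ makes $\mathcal F(I)$ a CDGA. Indeed, $\delta$ is a derivation, and $\delta^2=0$ because the two orders of contracting two edges give opposite signs. The map $m_{uv}$ commutes with $d$ on every generator except possibly $\omega_{uv}$. For $n$ odd it does so there too, since $m_{uv}(\Delta_{uv})=0$. For $n$ even, $\partial y/\partial\omega_{uv}$ does not involve $\omega_{uv}$. In both cases $d\delta+\delta d=0$.

\subsection{The grounding condition}
Define the \emph{arrow from $u$ to $v$} by
\[\alpha_{uv}=\omega_{uv}+\kappa_{uv}+d\zeta_{uv}.\]
The elements $\alpha_{uv},\alpha_{vu},\zeta_{uv}$ form another set of free generators, and
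\begin{equation}\label{E:arrows}
d\alpha_{uv}=c_{uv},\qquad d\zeta_{uv}=\tfrac12(\alpha_{uv}-\alpha^*_{uv})-\kappa_{uv}.
\end{equation}
A \emph{graph} is an expression whose integrand is a product of labels $a_v\in R$, one for each vertex, and of a monomial in the $\alpha$'s and $\zeta$'s. The factors of the monomial are its edges. Multiple edges are allowed, and there are no loops. We say that the terms $c_{uv}$ and $\kappa_{uv}$ in \eqref{E:arrows} \emph{cut} the edge.

\begin{de}
A graph is \emph{grounded} if from each internal vertex there is a directed path of arrows, possibly of length zero, to an external vertex or to a vertex with label in $K$. Let $\Gr(I)\subset\mathcal F(I)$ be the span of the grounded graphs.
\end{de}

This is a sub-CDGA. Cutting $\alpha_{uv}$ puts a label from $K$ at $u$, so a path that used this arrow can now stop at $u$. A contraction sends paths to paths, and $K$ is an ideal.

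Let $\Gamma$ be the span of the connected grounded graphs without external vertices, which we call \emph{vacuum graphs}. Let $\Gr_+(I)$ be the span of the grounded graphs having an external vertex in each component. Then $\Gr(\emptyset)$ is the free graded commutative algebra on $\Gamma$, and $\Gr(I)=\Gr(\emptyset)\otimes\Gr_+(I)$ as graded algebras. The one-vertex vacuum graphs are the $\int_vx_v$ with $x\in K$.

\begin{de}
A \emph{partition function} is a CDGA morphism $z\colon\Gr(\emptyset)\to\kk$ whose restriction $z_1\colon K\to\kk$ to one-vertex graphs is cohomologous to $\epsilon$. We set
\[\Gr^z(I)=\kk\otimes_{\Gr(\emptyset)}\Gr(I).\]
\end{de}

\begin{theo}\label{T:main}
Let $(R,K,\epsilon)$ be a Lefschetz model of $W$ over $\BQ$.
\begin{itemize}
\item[(i)] There is a cocycle $(c,\kappa)\in\Theta^n$ that admits a rational partition function.
\item[(ii)] Assume $(*)$. For every such cocycle and every rational partition function $z$, the CDGA $\Gr^z(\{1,\dots,k\})$ is a $\Sigma_k$-equivariant model of $\Conf_k(W)$.
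\end{itemize}
\end{theo}

The proof of (i) finds $(c,\kappa)$ and $z$ by solving a sequence of linear equations that involve only $(R,K,\epsilon)$. So this theorem implies Theorem \ref{T:A}.

\section{The cohomology of grounded graphs}\label{S:cohomology}

The goal of this section is to prove Propositions \ref{P:system} and \ref{P:vacuum}.

A graph in $\Gr_+(I)$ with $e$ edges and $j$ internal vertices has \emph{weight} $2e-j\geq0$. A vacuum graph has weight $2e-j+2\geq1$, and we write $\Gamma=\bigoplus_p\Gamma_p$ accordingly. Thus $\Gamma_1$ consists of the one-vertex graphs and $\Gamma_2$ of the one-edge graphs.

The differential of $\Gr^z(I)\cong\Gr_+(I)$ is a sum $d_0+d_1+\cdots$, where $d_q$ lowers the weight by $q$. A cut that detaches a vacuum graph of weight $p$ lowers the weight by $p$. Any other cut lowers it by $2$. Contracting a multiple edge lowers it by at least $3$. Therefore:
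\begin{itemize}
\item $d_0$ is given by the differential of $R$ and by $\zeta\mapsto\frac12(\alpha-\alpha^*)$;
\item $d_1$ contracts a simple edge or \emph{prunes} a leaf.
\end{itemize}
Here a \emph{leaf} is a univalent internal vertex. To prune it is to cut its edge and apply $z_1$ to the detached vertex. We define $d_0$ and $d_1$ on $\Gamma$ by the same rules. Since $(R,K,z_1)$ is again a Lefschetz model, we write $\epsilon$ for $z_1$ in this section.

\subsection{One-edge graphs}
An element $(c',\kappa')\in\Theta^p$ defines a linear form on $\Gamma_2$: substitute $c'$ for $\alpha$ and $(-1)^{p-n+1}\kappa'$ for $\zeta$, then apply $\epsilon$ at both vertices. Up to a shift, this is a chain map
\begin{equation}\label{E:pi}
\pi_\epsilon\colon\Theta\longrightarrow\#(\Gamma_2,d_0).
\end{equation}
It is a quasi-isomorphism. Indeed, the arrows span a subcomplex $R\otimes K$ of $\Gamma_2$, which pairs with the quotient $K\otimes R$ of $\Theta$. The quotient of $\Gamma_2$ consists of $\zeta$-edges with two labels in $K$, and pairs with the subcomplex of the $\kappa'$. Both pairings are perfect in cohomology.

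On $\Gamma_2$, the equation $zD=0$ reads
\begin{equation}\label{E:weight2}
zd_0+\pi_\epsilon(c,\kappa)-\epsilon\delta=0.
\end{equation}
Call $(c,\kappa)$ a \emph{diagonal} if $\pi_\epsilon(c,\kappa)-\epsilon\delta$ is a coboundary. This condition depends only on the class of $\epsilon$, and it holds whenever a partition function exists. By \eqref{E:pi}, \emph{diagonals exist and form a single class in $\Ho^n(\Theta)$}. For the rest of this section, $(c,\kappa)$ is a diagonal.

\subsection{Forgetting the directions}
The \emph{shape} of a graph is its underlying undirected multigraph. Let $\mathcal E$ be the $d_0$-complex spanned by $\alpha,\alpha^*,\zeta$. The augmentation $\alpha,\alpha^*\mapsto\omega$, $\zeta\mapsto0$ is a quasi-isomorphism from $\mathcal E$ onto a line.

For a shape $\gamma$ with vertex set $V$ and $e$ edges, let $C(\gamma)\subset R^{\otimes V}\otimes\mathcal E^{\otimes e}$ be the grounded subcomplex. Up to shifts and signs, the graphs of shape $\gamma$ span its coinvariants under the finite group $\operatorname{Aut}\gamma$.

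\begin{lem}\label{L:directions}
If every component of $\gamma$ has an external vertex, the augmentations give a quasi-isomorphism $C(\gamma)\to R^{\otimes V}$. If $\gamma$ is a vacuum shape, they give a quasi-isomorphism
\[C(\gamma)\to\ker(R^{\otimes V}\to S^{\otimes V}).\]
\end{lem}

\begin{proof}
For $U\subset V$, let $O(\gamma,U)\subset\mathcal E^{\otimes e}$ be spanned by the markings of the edges in which every vertex has a directed path to $U$. Filter by the number of labels in $K$. The associated graded of $C(\gamma)$ is
\[\bigoplus_{T\subset V}K^{\otimes T}\otimes S^{\otimes(V\setminus T)}\otimes O(\gamma,T\cup I).\]
Since $O(\gamma,\emptyset)=0$, it is enough to prove that the augmentation of $O(\gamma,U)$ is a quasi-isomorphism whenever $U$ meets every component.

If $U=V$, then $O(\gamma,U)=\mathcal E^{\otimes e}$. Otherwise choose an edge $b$ between some $v\notin U$ and some $u\in U$. The markings in which $b$ is $\alpha_{vu}$ form a subcomplex isomorphic to $O(\gamma-b,U\cup\{v\})$. The quotient is $(\mathcal E/\kk\alpha_{vu})\otimes O(\gamma-b,U)$, which is acyclic. We conclude by induction on $e$.
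\end{proof}

So the $d_0$-cohomology is spanned by graphs with edges $\omega$. Their coefficients lie in $\Ho(R)^{\otimes V}$ or, in the vacuum case, in $\Ho(\ker(R^{\otimes V}\to S^{\otimes V}))$.

\subsection{Leaves and strings}
To \emph{subdivide} an edge is to replace $\omega_{uv}$ by $\int_w\omega_{uw}\omega_{wv}$. Contracting either new edge gives back the original graph, and the two signs are opposite. A \emph{string} is a path whose intermediate vertices are internal, bivalent and labelled $1$. It follows that
\begin{equation}\label{E:string}
\begin{gathered}
\text{the contractions along a string of length $\ell$ add up to $0$ for $\ell$ even,}\\
\text{and to $\pm$ the string of length $\ell-1$ for $\ell$ odd,}
\end{gathered}
\end{equation}
provided that all of them are allowed. Arguments based on this fact are standard for graph complexes; see \cite{LV,Wi1}.

\begin{lem}\label{L:leaves}
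On the $d_0$-cohomology of $\Gr_+(I)$ and of $\Gamma_{\geq3}$, the differential $d_1$ contracts only the simple edges that are not incident to a leaf. The graphs with at least one leaf span an acyclic direct summand.
\end{lem}

\begin{proof}
Let $v$ be a leaf of $\gamma$, attached to $u$. Let $\Lambda$ be the $d_0$-complex spanned by
\[\textstyle\int_va_v\alpha_{vu},\qquad\int_vx_v\zeta_{uv},\qquad\int_vx_v\alpha_{uv}\qquad(a\in R,\ x\in K),\]
and let $\Lambda_0$ be the subcomplex spanned by the last kind. Then
\[C(\gamma)=\Lambda\otimes C(\gamma-v)+\Lambda_0\otimes C_u(\gamma-v),\]
where $C_u$ is defined by treating $u$ as external. Contraction and pruning at $v$ together multiply the label of $u$ by the value of a chain map $l\colon\Lambda\to R$, and $l(\Lambda_0)\subset K$.

Let $\mathcal H$ be the complex of linear maps $\Lambda\to R$ that send $\Lambda_0$ into $K$. Multiplication followed by $\epsilon$ defines a map
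\[\mathcal H\longrightarrow\#(\Lambda\otimes K+\Lambda_0\otimes R).\]
It is a quasi-isomorphism, by Lefschetz duality applied to the subcomplex $\hom(\Lambda/\Lambda_0,R)$ and to the quotient $\hom(\Lambda_0,K)$. The complex $\Lambda\otimes K+\Lambda_0\otimes R$ is that of the one-edge vacuum shape, and the image of $l$ is the pullback of $\pi_\epsilon(c,\kappa)-\epsilon\delta$. This is a coboundary. Hence $l$ has a null-homotopy sending $\Lambda_0$ into $K$, and this induces a null-homotopy of the map $C(\gamma)\to C(\gamma-v)$. The first claim follows.

The remaining contractions preserve the number of leaves. Let $s$ be the sum, over all leaves, of the subdivision of the edge at that leaf. In $d_1s+sd_1$ all terms cancel except the contraction of the new edge that is not at the leaf. So $d_1s+sd_1$ is multiplication by minus the number of leaves.
\end{proof}

\begin{prop}\label{P:system}
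For every partition function $z$, the functor $\Gr^z$ is a configuration system.
\end{prop}

\begin{proof}
Clearly $\Gr^z(\emptyset)=\kk$. The subalgebra $R\otimes\Gr^z(I')$ of $\Gr^z(I)$ is spanned by the graphs in which $i$ is isolated. We must show that
\[\bigoplus_{j\in I'}\omega_{ij}\Gr^z(I')\longrightarrow\Gr^z(I)/(R\otimes\Gr^z(I'))\]
is a quasi-isomorphism. The weight filtration is exhaustive and bounded below. By Lemmas \ref{L:directions} and \ref{L:leaves}, we may therefore work with leafless graphs labelled by $1$ or by $\Ho^{>0}(R)$, with contraction as differential.

Define the \emph{tail} of such a graph as follows. If $i$ is univalent and labelled $1$, it is the maximal string starting at $i$. Otherwise it has length $0$. Filter by the number of edges outside the tail. In the associated graded, only edges of the tail are contracted.

Given a graph with tail of length $0$, we can make $i$ internal and join it to a new vertex $i$ by a string of any length $\ell\geq1$. This produces each graph whose tail ends at an internal vertex exactly once. By \eqref{E:string}, each resulting family $\ell=0,1,2,\dots$ is acyclic.

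The remaining graphs consist of a leafless graph on $I'$ and a tail of length $\ell\geq1$ ending at some $j\in I'$. An edge between external vertices is never contracted. So by \eqref{E:string} the cohomology of such a family is its term $\ell=1$, as required.
\end{proof}

\subsection{Vacuum graphs}
For a graded commutative algebra $H$, let $L(H)$ be the complex of vacuum graphs with edges $\omega$, labels in $H$ and all valences $\geq2$. Its differential contracts simple edges.

\begin{lem}\label{L:L}
\begin{itemize}
\item[(i)] For a finite product, $L(\prod H_j)\to\bigoplus L(H_j)$ is a quasi-isomorphism.
\item[(ii)] If $H$ is connected, then $L(H)$ has no cohomology in degrees $-1$ and $-2$.
\item[(iii)] A morphism of connected algebras that is injective in degree $1$ induces an injection on $\Ho^0L$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Colour each vertex by the factor containing its label. An edge with ends of different colours contracts to zero, so the differential preserves the number of such edges. Subdivide such an edge by a vertex labelled with the unit of the smaller colour, and sum over these edges. As in Lemma \ref{L:leaves}, this homotopy shows that the graphs with several colours span an acyclic summand.

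(ii) and (iii). Take all labels to be $1$ or in $H^{>0}$. Call a vertex \emph{essential} unless it is bivalent and labelled $1$. The graphs with no essential vertex are polygons, and they span a direct summand. The polygon with $\ell$ sides has degree $-\ell$, and it vanishes by symmetry for $\ell=2$. So this summand lies in degrees $\leq-3$.

Filter the complementary summand by the number of essential vertices. In the associated graded, the strings joining essential vertices are shortened independently. A string with distinct ends has length $\geq1$, and only length $1$ survives by \eqref{E:string}. A string with equal ends has length $\geq2$, and nothing survives. Hence this summand is quasi-isomorphic to its subcomplex $\bar L(H)$ of graphs all of whose vertices are essential.

The degree of a graph is
\[\sum_v\Bigl(\frac{n-1}2\operatorname{val}(v)-n+|a_v|\Bigr).\]
An essential bivalent vertex contributes $|a_v|-1\geq0$. A vertex of valence $\geq3$ contributes at least $(n-3)/2+|a_v|\geq0$. So $\bar L(H)$ lies in degrees $\geq0$, which proves (ii). Moreover $\Ho^0L(H)$ is naturally a subspace of $\bar L(H)^0$, and the latter involves only labels in $\kk\oplus H^1$. This proves (iii).
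\end{proof}

\begin{prop}\label{P:vacuum}
In weights $\geq3$, the complex $(\Ho(\Gamma,d_0),d_1)$ is exact in degree $-1$. If $(*)$ holds, it is also exact there in degree $0$.
\end{prop}

\begin{proof}
By Lemma \ref{L:leaves} it suffices to treat the leafless part $L$. Let $H=\Ho(R)$ and $H''=\Ho(S)$, and let $H'\subset H''$ be the image of $H$. Lemma \ref{L:directions} and the long exact sequence of $R^{\otimes V}\to S^{\otimes V}$ give an exact sequence
\[0\to M[-1]\to L\to N\to0,\]
where $M=L(H'')/L(H')$ and $N=\ker(L(H)\to L(H'))$. By Lemma \ref{L:L}(i) and (ii), we have $\Ho^{-1}N=\Ho^{-2}M=0$ and
\begin{align*}
\Ho^0N&=\ker\bigl(\Ho^0L(H)\to\Ho^0L(H')\bigr),\\
\Ho^{-1}M&=\ker\bigl(\Ho^0L(H')\to\Ho^0L(H'')\bigr).
\end{align*}
Under $(*)$, both $H\to H'$ and the composite $H'\to H''\to\Ho(\partial_0W)$ are injective in degree $1$. So both kernels vanish, by Lemma \ref{L:L}(iii).
\end{proof}

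\section{Partition functions}\label{S:partition}

In this section we prove Theorem \ref{T:main}(i), and we show that under $(*)$ the system $\Gr^z$ is determined by the first two weights of $z$.

On the generators $\Gamma$ of $\Gr(\emptyset)$, the differential has a linear part and a quadratic part, the latter coming from cuts that disconnect the graph. Hence $\fg=\prod_{p\geq1}\#\Gamma_p$ is a differential graded Lie algebra, in which a form on graphs of degree $i$ has degree $1-i$. The CDGA morphisms $\Gr(\emptyset)\to\kk$ are the elements $z=z_1+z_2+\cdots$ of degree $1$ with
\[F(z):=\partial z+\tfrac12[z,z]=0.\]
The bracket adds weights, and $\partial=\partial_0+\partial_1+\cdots$, where $\partial_q$ raises the weight by $q$. Up to sign, $\partial_0$ and $\partial':=\partial_1+[z_1,-]$ are the transposes of $d_0$ and $d_1$. So Proposition \ref{P:vacuum} says the following, for $p\geq3$ and for $y_p$ of weight $p$ and degree $2$, or of degree $1$ if $(*)$ holds:
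\begin{equation}\label{E:exact}
\begin{gathered}
\text{if $\partial_0y_p=0$ and $\partial'y_p\in\operatorname{im}\partial_0$, then}\\
y_p=\partial'u_{p-1}+\partial_0u_p\quad\text{with}\quad\partial_0u_{p-1}=0.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
Choose a diagonal. Set $z_1=\epsilon$ and choose $z_2$ solving \eqref{E:weight2}. Suppose that $F=F(z)$ vanishes in weights $<p$, where $p\geq3$. The identity $\partial F+[z,F]=0$ gives $\partial_0F_p=0$ and $\partial'F_p=-\partial_0F_{p+1}$. Apply \eqref{E:exact} to $F_p$, and replace $z$ by $z-u_{p-1}-u_p$. The terms quadratic in $u$ have weight $\geq2p-2>p$, so $F$ now vanishes in weights $\leq p$. This process converges and leaves $z_1$ unchanged.
\end{proof}

The elements $u$ of degree $0$ act on the solutions of $F(z)=0$ by gauge transformations,
\[e^u\cdot z=z-\sum_{m\geq0}\frac{(\operatorname{ad}u)^m}{(m+1)!}\bigl(\partial u+[z,u]\bigr).\]

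\begin{prop}\label{P:unique}
\begin{itemize}
\item[(i)] If two partition functions $z,z'$ are gauge equivalent, then $\Gr^z$ and $\Gr^{z'}$ are linked by a zigzag of configuration systems.
\item[(ii)] Assume $(*)$. If $z_1=z'_1$ and $z_2-z'_2\in\operatorname{im}\partial_0$, then $z$ and $z'$ are gauge equivalent.
\end{itemize}
\end{prop}

\begin{proof}
(i) If $z'=e^u\cdot z$, the path $e^{tu}\cdot z$ is polynomial in $t$ in each weight. Together with $u\,dt$ it defines a CDGA morphism $\Gr(\emptyset)\to\kk[t,dt]$. The evaluations at $t=0,1$ map $\kk[t,dt]\otimes_{\Gr(\emptyset)}\Gr(I)$ to $\Gr^z(I)$ and $\Gr^{z'}(I)$. They are quasi-isomorphisms, as one sees by filtering $\Gr_+(I)$ by weight. So their source is also a configuration system.

(ii) Acting by an element of weight $2$, we may assume that $z_2=z'_2$. Suppose that $y=z-z'$ vanishes in weights $<p$, where $p\geq3$. The equation $F(z)-F(z')=0$ gives $\partial_0y_p=0$ and $\partial'y_p=-\partial_0y_{p+1}$. Take $u=u_{p-1}+u_p$ from \eqref{E:exact}. Then $\partial u+[z,u]$ equals $y_p$ modulo weights $>p$. So $e^u\cdot z$ agrees with $z'$ in weights $\leq p$. The product of these gauge transformations converges.
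\end{proof}

\section{Configuration space integrals}\label{S:integrals}

In this section we construct a real partition function from the geometry of $X$, and we use it to prove Theorem \ref{T:main}(ii). We write $\Omega$ for smooth forms.

\subsection{Realizing the labels}
We may assume that $R$ and $S$ are cofibrant in the sense of \cite{BG}. Indeed, choose surjective quasi-isomorphisms $S'\to S$ and $R'\to R\times_SS'$ with cofibrant sources, and let $K'=\ker(R'\to S')$. Then $R'\to R$ and $K'\to K$ are surjective quasi-isomorphisms. So $(c,\kappa)$ lifts to a cocycle, and $z$ pulls back. The resulting map of graph algebras is a morphism of configuration systems over $R'$, hence a quasi-isomorphism.

Now extend scalars to $\BR$. The surjection $\Omega(X)\to\Omega(X)/\Omega_c(X)$ is a real model of the pair, since its target is the colimit of the forms on the open collars of $\partial W$. In the injective model structure on arrows, $R\to S$ is cofibrant and surjections are fibrant. Hence the given equivalence is represented by a CDGA morphism
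\[\sigma\colon R\to\Omega(X)\quad\text{with}\quad\sigma(K)\subset\Omega_c(X).\]
It induces isomorphisms on $\Ho(R)$ and $\Ho(K)$ that respect the rational structures. We rescale integration over $X$ by a non-zero rational number so that $\epsilon_X:=\int_X\circ\,\sigma$ is cohomologous to $\epsilon$.

\subsection{Realizing the edges}
Call a form on $X\times X$ \emph{proper} if its support meets $X\times Z$ in a compact set for every compact $Z\subset X$. The map from $K\otimes R$ to proper forms is a quasi-isomorphism. This follows from the Poincar\'e lemma and the Mayer--Vietoris argument over a finite good cover of the second factor.

Define $\Theta_X$ like $\Theta$, with proper forms in place of $K\otimes R$ and $\Omega(X\times X)$ in place of $R\otimes R$. Then $\sigma\colon\Theta\to\Theta_X$ is a quasi-isomorphism. Integration over $X\times X$ extends $\pi_{\epsilon_X}$ to a chain map
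\begin{equation}\label{E:piX}
\Theta_X\longrightarrow\#(\Gamma_2,d_0),
\end{equation}
which is therefore a quasi-isomorphism too.

Fix a closed symmetric neighbourhood $N$ of the diagonal that is proper over both factors. Let $\chi$ be a symmetric function supported in $N$ and equal to $1$ near the diagonal. By subtracting $d(\chi\nu,0)$, we can change any $(\lambda,\nu)\in\Theta_X$ by a coboundary so that $\nu$ vanishes near the diagonal.

Let $X[V]$ be the Axelrod--Singer compactification of $\Conf_V(X)$ along the diagonals \cite{AS}. It is a manifold with corners, proper over $X^V$. For two points it is the oriented blow-up of the diagonal, and its boundary is the tangent sphere bundle of $X$.

Cutting off and symmetrizing a global angular form \cite[\S\S11--12]{BT} gives an $(n-1)$-form $\omega^0=(\omega^0)^*$ on this blow-up. It is supported over $N$, and $\theta=d\omega^0$ is smooth on $X\times X$. Its integral over the boundary spheres is a non-zero rational constant, which we normalize below.

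Since $(\theta,0)$ is a cocycle of $\Theta_X$, there is a cocycle $(c,\kappa)\in\Theta^n$ with
\begin{equation}\label{E:lambda}
\sigma(c,\kappa)=(\theta,0)+d(\lambda,\nu),\qquad\nu=0\text{ near the diagonal}.
\end{equation}
For now take any such cocycle. The assignments
\[\omega\mapsto\omega^0+\tfrac12(\lambda+\lambda^*),\qquad\zeta\mapsto\nu\]
extend $\sigma$ to CDGA morphisms $E(V)\to\Omega(X[V])$. They send $\alpha$ to $\omega^0+\lambda$. Thus, on the support of $\alpha_{uv}$, the point $x_u$ stays in a compact set whenever $x_v$ does.

\begin{prop}\label{P:integrals}
Integration over the internal vertices defines natural CDGA morphisms $\Gr(I)\to\Omega(\Conf_I(X))$.
\end{prop}

\begin{proof}
Let $J$ be the set of internal vertices of a grounded graph. Over $\Conf_I(X)$, the projection from $X[I\sqcup J]$ is a smooth bundle whose fibre is a manifold with corners. It is locally trivial because diffeomorphisms of $X$ act on it. Follow the grounding paths backwards from their ends. This shows that, on the support of the integrand, all the points stay in a compact subset of $X$ when the external ones do. So the fibre integral is a smooth form and Stokes' formula applies. Multiplicativity is Fubini's theorem.

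The boundary faces of the fibre correspond to the subsets $T\subset I\sqcup J$ with $|T|\geq2$ and at most one external vertex. The interior of such a face fibres over the configurations in which $T$ has become one point $x$. The fibre is $\Conf_T(T_xX)$ modulo translations and dilations, of dimension $n|T|-n-1$.

For $u,v\in T$, the forms $\zeta_{uv}$ and $d\zeta_{uv}$ vanish on the face. The form $\omega_{uv}$ becomes the pullback $\psi_{uv}$ of a form $\psi$ on the tangent sphere bundle, and the antipodal map multiplies $\psi$ by $(-1)^n$. All other generators come from the base. So we need only integrate a monomial in the $\psi_{uv}$ along the fibre, and the result is pulled back from a form on $X$.

Suppose that $|T|=2$. The integral of $\psi^j$ has degree $(j-1)(n-1)$, so it vanishes for $j=0$ and for $j\geq3$. For $n$ even, $\psi^2=0$. For $n$ odd, the antipodal map preserves $\psi^2$ and reverses the orientation, so its integral vanishes. Thus only $j=1$ contributes, and the face gives a constant multiple of $\delta_{uv}$. We normalize $\omega^0$ so that this constant is $-1$.

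Suppose that $|T|\geq3$. We use Kontsevich's vanishing arguments \cite{Ko}, viewing the monomial as a graph on $T$.
\begin{itemize}
\item If some vertex has at most one neighbour, forget that vertex and retain only its direction from the neighbour, if any. The monomial is pulled back from a bundle with smaller fibres, so its integral is zero.
\item If some $v$ has exactly two edges, with distinct ends $u$ and $w$, use the involution $x_v\mapsto x_u+x_w-x_v$. It multiplies the orientation by $(-1)^n$ and the monomial by $(-1)^{n-1}$, so the integral is zero.
\item Otherwise all valences are $\geq3$. The integral then has degree at least $\frac32(n-1)|T|-n|T|+n+1>n$, so it is zero.
\end{itemize}
Stokes' formula now says that integration intertwines $D$ and $d$.
\end{proof}

For $I=\emptyset$ we get a real partition function $z^X$ with $z^X_1=\epsilon_X$. In particular the cocycle in \eqref{E:lambda} is a diagonal. All diagonals are cohomologous, so \eqref{E:lambda} can be solved for any of them.

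\begin{proof}[Proof of Theorem \ref{T:main}(ii)]
Solve \eqref{E:lambda} for the given cocycle. Proposition \ref{P:integrals} gives morphisms $\Gr^{z^X}(I)\to\Omega(\Conf_I(X))$.

Their target is a configuration system. Indeed, the complement of $\Conf_I(X)$ in $X\times\Conf_{I'}(X)$ is the disjoint union of the submanifolds $\{x_i=x_j\}\cong\Conf_{I'}(X)$. Integrating over small normal spheres shows that $(\omega_{ij},\Delta_{ij})$ represents a non-zero rational multiple of the Thom class of the $j$-th one. So Definition \ref{D:system}(ii) is the Thom isomorphism.

Next we compare $z$ and $z^X$ over $\BR$. A gauge transformation by an element of weight $1$ turns $z$ into some $z'$ with $z'_1=\epsilon_X$. By \eqref{E:weight2}, $z'_2-z^X_2$ is a $\partial_0$-cocycle. We may add to $(\lambda,\nu)$ any cocycle of $\Theta_X^{n-1}$ whose second component vanishes near the diagonal. This changes $z_2^X$ by the image of that cocycle under the quasi-isomorphism \eqref{E:piX}. So we can arrange that $z'_2-z^X_2$ is a coboundary. Proposition \ref{P:unique} then gives a zigzag of configuration systems
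\[\Gr^z\otimes\BR\ \simeq\ \Gr^{z'}\ \simeq\ \Gr^{z^X}\longrightarrow\Omega(\Conf_\bullet(X)).\]
All its maps are quasi-isomorphisms, and they are equivariant by naturality.

Let $h_I\colon\Ho(\Gr^z(I))\otimes\BR\to\Ho(\Conf_I(X);\BR)$ be the induced isomorphism. The zigzag identifies the exact sequences \eqref{E:gysin} of its two ends, and both sequences are defined over $\BQ$. On their outer terms it acts by $\Ho(\sigma)\otimes h_{I'}$ and by a sum of copies of $h_{I'}$. Since $\Ho(\sigma)$ is rational, induction on $|I|$ shows that $h_I$ is triangular. We conclude by Proposition \ref{P:descent} and the natural equivalence $\Omega\simeq\apl\otimes\BR$.
\end{proof}

\section{Pretty models}\label{S:pretty}

In this section we show that when duality holds on a finite quotient of $R$, the graph model reduces to $G_A(k)$. The following is a variant of the Poincar\'e--Lefschetz duality models of \cite{CILW}.

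\begin{de}
A Lefschetz model $(R,K,\epsilon)$ is \emph{finite} if
\[A=R/\{a\in R:\epsilon(aK)=0\}\]
is finite-dimensional and the projection $f\colon R\to A$ is a quasi-isomorphism.
\end{de}

In that case let $\bar K=K/\{x\in K:\epsilon(Rx)=0\}$. It is perfectly paired with $A$, so $K\to\bar K$ is a quasi-isomorphism. The map $f$ induces a map $\bar K\to A$. Evaluate the symbols $\int$ by $\epsilon$. There is a unique cocycle $\bar c\in(\bar K\otimes A)^n$ satisfying the first of the identities
\begin{equation}\label{E:copairing}
\textstyle\int_v\bar c_{vu}a_v=a_u,\qquad\int_v\bar c^{\,*}_{vu}x_v=x_u\qquad(a\in A,\ x\in\bar K),
\end{equation}
and the second is its transpose. Let $\Delta_A\in A\otimes A$ be the image of $\bar c$. By \eqref{E:copairing}, both $\Delta_A$ and $\Delta_A^*$ represent the map $\bar K\to A$, so they are equal. Also $(a\otimes1)\bar c=(1\otimes a)\bar c$, since both represent multiplication by $a$. Hence $G_A(k)$ is defined.

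\begin{theo}\label{T:finite}
If $W$ satisfies $(*)$ and has a finite Lefschetz model over $\BQ$, then $G_A(k)$ is a $\Sigma_k$-equivariant CDGA model of $\Conf_k(W)$.
\end{theo}

\begin{proof}
Lift $\bar c$ to a cocycle $c\in K\otimes R$. Then $c-c^*$ lies in the acyclic complex $\ker(f\otimes f)$. So we can complete $c$ to a cocycle $(c,\kappa)\in\Theta^n$ with $(f\otimes f)\kappa=0$.

Define an algebra map $\Phi\colon\Gr(I)\to G_A(I)$ as follows. It kills every graph that has a $\zeta$-edge or an edge at an internal vertex. On the other graphs it applies $\epsilon$ to the internal vertices, applies $f$ to the external labels, and sends $\alpha_{ij}$ to $g_{ij}$.

The map $\Phi$ commutes with the differentials on graphs without internal vertices and on $\Gamma_1$. By multiplicativity, it remains to show that $\Phi(D\gamma)=0$ when the internal vertices of $\gamma$ span a connected subgraph, $\gamma$ has at least one edge, and every edge has an internal end.

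Suppose that $\gamma$ has one edge. If it is a $\zeta$-edge, then $\Phi(D\gamma)=0$ because $(f\otimes f)\kappa=0$. If it is an arrow, its cut and its contraction cancel by \eqref{E:copairing}.

Suppose that $\gamma$ has several edges. Then only contractions can contribute. Contracting a multiple edge gives zero or a factor $m_{uv}(\kappa_{uv})\in\ker f$, so it contributes nothing. This leaves the case of one internal vertex $v$, with label $a$, joined by arrows to external vertices $i_1,\dots,i_m$, where $m\geq2$. If two of these coincide, every remaining term contains a factor $g_{ij}^2=0$. If they are distinct, the relation $(a_i-a_j)g_{ij}=0$ shows that $\Phi(D\gamma)$ is a multiple of
\[\sum_{l=1}^m m_{i_lv}\frac{\partial}{\partial g_{i_lv}}\bigl(g_{i_1v}\cdots g_{i_mv}\bigr).\]
This sum vanishes already in $\Ho(\Conf_m(\BR^n))$, the algebra presented by the relations among the $g_{ij}$. It is the integral of $g_{i_1v}\cdots g_{i_mv}$ as $x_v$ runs over small spheres around the $m$ points. These are homologous to one large sphere, on which the $m$ factors are equal and have square zero.

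So $\Phi$ is a CDGA morphism. For $I=\emptyset$ it is a partition function $z$, and in general it factors through $\Gr^z(I)$. The usual basis of the Arnold algebra gives
\[G_A(I)=\bigl(A\otimes G_A(I')\bigr)\oplus\bigoplus_{j\in I'}g_{ij}G_A(I'),\]
so $G_A$ is a configuration system. Thus $\Gr^z\to G_A$ is a morphism of systems, hence a quasi-isomorphism, and Theorem \ref{T:main} applies.
\end{proof}

Recall from \cite[Definition 3.1]{CLS1} that a surjective pretty model has the form
\[\varphi\oplus\operatorname{id}\colon P\oplus_{\varphi^!}ss^{-n}\#Q\longrightarrow Q\oplus_{\varphi\varphi^!}ss^{-n}\#Q.\]
Here $P$ is a Poincar\'e duality CDGA of dimension $n$, the morphism $\varphi\colon P\to Q$ is surjective, and $\varphi^!\colon s^{-n}\#Q\to P$ is its dual. Write $I_\varphi$ for the image of $\varphi^!$.

\begin{cor}\label{C:pretty}
If $W$ satisfies $(*)$ and $(W,\partial W)$ has a surjective pretty model, then $G_{P/I_\varphi}(k)$ is a $\Sigma_k$-equivariant CDGA model of $\Conf_k(W)$.
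\end{cor}

\begin{proof}
Let $R$ be the source of the pretty model. Its kernel is $K=\ker\varphi$, and we let $\epsilon$ be the restriction of the orientation of $P$. The orthogonal of $K$ in $P$ is $I_\varphi$, and $K$ annihilates $\#Q$. Hence $A=P/I_\varphi$. The projection $R\to A$ is a quasi-isomorphism because $\varphi^!$ is injective \cite[Proposition 3.2]{CLS1}. Finally, the image of the diagonal class of $P$ in $P\otimes A$ lies in $K\otimes A$ and satisfies \eqref{E:copairing}. This holds up to a conventional sign, which is absorbed by $g_{ij}\mapsto-g_{ij}$.
\end{proof}

In particular, the corollary applies to the manifolds of \cite[Theorems 4.1 and 6.6]{CLS1}, whenever they are smooth.

\begin{rem}
The unperturbed algebra does not model the configuration spaces of every manifold with boundary, as is pointed out in \cite{CILW}. The basic example is the cylinder $S^{n-1}\times[0,1]$. Its interior is $\BR^n\setminus0$, and the Arnold relation involving the origin deforms the relation $(a_i-a_j)g_{ij}=0$. This is consistent with Theorem \ref{T:finite}. A finite Lefschetz model makes $S$ weakly equivalent to the semi-trivial mapping cone $A\oplus s\bar K$, whose $\Ho^0$ is a local ring. So it can exist only if $\partial W$ is connected. The cylinder is covered by Theorem \ref{T:main}.
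\end{rem}

\begin{rem}
The proofs also apply when $\partial W=\emptyset$, with $K=R$, if $(*)$ is replaced by the conditions $n\geq4$ and $\Ho^1(W;\BQ)=0$. Indeed, $\bar L(\Ho(R))^0=0$ in that case, which gives Proposition \ref{P:vacuum}.
\end{rem}

\section{An open question}

Our method uses the smooth structure of $W$, and it says nothing about integral homotopy types. Even rationally there is a gap between our two theorems. The graph model exists under $(*)$ alone but is large, whereas $G_A(k)$ is small but requires a finite Lefschetz model. Such a model serves for all $k$ at once, which may be more than a single configuration space needs.

\begin{quest}
Let $W$ be simply-connected with connected boundary, and fix $k$. Are there a finite-dimensional model $A$ of $W$ and a class $\Delta$, both allowed to depend on $k$, such that $G_A(k)$ is a model of $\Conf_k(W)$?
\end{quest}

A natural test case is a $4$-ball with $2$-handles attached, since its boundary can be any closed connected oriented $3$-manifold.

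\end{document}
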